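\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\chv}{\mathop{\mathrm{ch\text{-}s}}}

\begin{document}

\title{{\bf A Simple Linear Bound on the Subspace Choice Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The {\em subspace choice number} of a graph over a field $\Fset$ is the least $k$ such that, however the vertices are given $k$-dimensional subspaces of a space $\Fset^t$, each can pick a nonzero vector from its subspace with neighbors picking orthogonal vectors.
Chawin and Haviv (Electron. J. Comb.,~2022) proved that average degree $d$ forces this number to be $\Omega(\sqrt{d/\ln d})$ over every field.

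We give a simpler proof, which just compares the number of equations with the number of unknowns.
It also gives more: the subspace choice number exceeds $d/2$ over every field.
This bound is best possible, and it determines the subspace choice number of every graph up to a factor of two.
\end{abstract}

\section{Introduction}

In {\em list coloring}, due to Vizing~\cite{Vizing76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ERT79}, every vertex of a graph must be colored from a list of its own, with neighbors colored differently.
The least list size that always suffices is the {\em choice number}.
Unlike the chromatic number, it must grow with the average degree $d$: Alon~\cite{Alon00} showed that it is $\Omega(\log d)$, and balanced complete bipartite graphs attain this order~\cite{ERT79}.

A second relative of coloring comes from the work of Lov\'asz~\cite{Lovasz79} on Shannon capacity.
In an {\em orthogonal representation}, colors are replaced by nonzero vectors, and distinctness is replaced by orthogonality.
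Haynes, Park, Schaeffer, Webster, and Mitchell~\cite{Haynes10} merged the two notions by letting subspaces play the role of lists.
We use the terminology of Chawin and Haviv~\cite{CH22}.

\begin{definition}
Let $G=(V,E)$ be a graph and let $\Fset$ be a field.
Given subspaces $W_v \subseteq \Fset^t$ for $v \in V$, a {\em valid choice} consists of nonzero vectors $x_v \in W_v$ with $\langle x_u,x_v \rangle = 0$ for every edge $\{u,v\}$.
We call $G$ {\em $k$-subspace choosable} over $\Fset$ if a valid choice exists for all $t$ and all subspaces $W_v$ of dimension $k$.
The least such $k \geq 1$ is the {\em subspace choice number} $\chv(G,\Fset)$.
\end{definition}
\noindent
Graphs are finite and simple, and $\langle x,y \rangle$ means $\sum x_i y_i$, except over $\C$, where it means $\sum x_i \overline{y_i}$.
Enlarging the subspaces preserves a valid choice, so a graph that is not $k$-subspace choosable has $\chv(G,\Fset)>k$.

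The main general lower bound on this parameter is the following result, Theorem~1.2 of~\cite{CH22}.
It shows that subspaces are far more sensitive to the degrees than lists are.

\begin{theorem}[Chawin and Haviv]\label{thm:CH}
Fix $d_0>1$. There is a constant $c>0$ such that, over any field $\Fset$, all graphs $G$ of average degree $d \geq d_0$ satisfy
\[\chv(G,\Fset) > c \cdot \sqrt{d/\ln d}.\]
\end{theorem}
\noindent
The statement in~\cite{CH22} asks only for $d>1$, but $d$ has to be kept away from $1$.
Indeed, the disjoint union of a two-edge path and a growing matching has subspace choice number $2$, while $d \to 1$ and $\sqrt{d/\ln d} \to \infty$.

The proof in~\cite{CH22}, the only one we are aware of, goes through an auxiliary coloring problem.
It defines {\em $k$-partitioned} graphs and shows that they are not $k$-subspace choosable, by rounding each vector to a color.
It then shows that random partitions of the edges at the vertices make a graph $k$-partitioned when $d > 2k^2 \ln k$.
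The last step is essentially the lower bound of Dvo\v{r}\'ak, Esperet, Kang, and Ozeki on the single-conflict chromatic number~\cite[Proposition~6]{DEKO21}.
This route cannot give more than $O(\sqrt{d})$ on $d$-regular graphs~\cite[Lemma~2.4]{CH22}.

\subsection{Our Contribution}

We prove Theorem~\ref{thm:CH} by a direct count, which yields a stronger statement.

\begin{theorem}\label{thm:main}
Over any field $\Fset$, all graphs $G$ of average degree $d$ satisfy
\[\chv(G,\Fset) > d/2.\]
\end{theorem}
\noindent
Since $d/2 = \frac12\sqrt{d \ln d} \cdot \sqrt{d/\ln d}$, Theorem~\ref{thm:CH} follows with $c = \frac12\sqrt{d_0 \ln d_0}$.
In particular, $c=1/2$ works for all $d \geq 2$.

The idea is that a vertex supplies $k$ unknowns and an edge imposes one equation, which we are free to design.
So there should be no valid choice once $|E| \geq k|V|$.
Over a finite field this is confirmed by counting solutions, and over an infinite field by the Vandermonde determinant.
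The auxiliary coloring problem, the rounding of vectors to colors, and the asymptotic estimates all disappear.
The one concession is that our subspaces depend on the field, whereas those of~\cite{CH22} are spanned by the same $0,1$ vectors over all fields.

The ingredients have precedents.
Reserving coordinates for each edge and each vertex is taken from~\cite[Theorem~2.2]{CH22}, and the finite case is a first moment argument, as in~\cite{CH22,DEKO21}.
The count in the infinite case is the one Parthasarathy~\cite[Proposition~1.3]{Par04} used to construct completely entangled subspaces.
Chawin and Haviv use a count of this kind for the graphs $K_{k,m}$~\cite[Theorem~1.5 and Corollary~1.6]{CH22}.
Over $\C$, the solvability of equations like ours has been studied as product-state quantum satisfiability, by Laumann et al.~\cite{LLMSS10} for $k=2$ and by Aldi, Gharibian, and Rudolph~\cite{AGR24} in general.
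What we add is the observation that subspace assignments can express arbitrary such equations on any graph, and the resulting bound over all fields.

The bound is of the right order for every graph, once it is applied to a suitable subgraph.
Recall that the {\em degeneracy} of a graph is the largest minimum degree of any of its subgraphs.

\begin{corollary}\label{cor:degeneracy}
Over any field $\Fset$, a graph $G$ of degeneracy $D$ satisfies $D/2 < \chv(G,\Fset) \leq D+1$.
\end{corollary}
\noindent
The upper bound here was already noted in~\cite{CH22}.
Finally, Theorem~\ref{thm:main} is attained with no slack for all even $d$.

\begin{proposition}\label{prop:tight}
If $d \geq 2$ is even, then $\chv(K_{d,d},\C) = d/2+1$.
\end{proposition}

\subsection{Outline}
Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:CH}.
Section~\ref{sec:tight}, which is not needed for these theorems, proves Corollary~\ref{cor:degeneracy} and Proposition~\ref{prop:tight}.

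\section{Subspace Choosability and Counting Equations}\label{sec:proof}

In this section we turn a valid choice into a solution of a system with one equation per edge, and then pick a system that has no solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=(V,E)$ and $k = \lfloor d/2 \rfloor$, so that $|E| \geq k|V|$.
We may assume that $k \geq 1$, and it suffices to show that $G$ is not $k$-subspace choosable.
Orient the edges arbitrarily, and give each edge $e$ a $k \times k$ matrix $M_e$ over $\Fset$, to be specified below.

Our vectors have one block of $k$ coordinates for each vertex and one for each edge.
For $v \in V$ and $a \in \Fset^k$, let $\varphi_v(a)$ be the vector with $a$ in the block of $v$ and in the block of every edge leaving $v$, with $M_e a$ in the block of every edge $e$ entering $v$, and with zeros elsewhere.
Assign to $v$ the $k$-dimensional subspace $W_v = \varphi_v(\Fset^k)$.
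The two ends of an edge $e$ share only the block of $e$, so the vectors $\varphi_v(a_v)$ form a valid choice exactly when all $a_v$ are nonzero and
\begin{equation}\label{eq:system}
\langle a_u , M_e a_v \rangle = 0 \quad \mbox{for every edge } e=(u,v).
\end{equation}
It remains to find matrices for which~\eqref{eq:system} has no solution in nonzero vectors.

\begin{itemize}
\item If $\Fset$ has finite size $q$, pick the matrices uniformly and independently at random.
For fixed nonzero $a_u$ and $a_v$, the vector $M_e a_v$ is uniform in $\Fset^k$, so it is orthogonal to $a_u$ with probability $1/q$.
The expected number of solutions is therefore $(q^k-1)^{|V|} \cdot q^{-|E|} < 1$, and some outcome has none.

\item If $\Fset$ is infinite, take distinct $\gamma_e \in \Fset$, put $r_e = (1,\gamma_e,\ldots,\gamma_e^{k-1})$, and define $M_e a = \langle a, r_e \rangle \cdot r_e$.
The equation of $e=(u,v)$ now says that $a_u$ or $a_v$ is orthogonal to $r_e$.
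By the Vandermonde determinant, any $k$ of the vectors $r_e$ form a basis, so a nonzero vector is orthogonal to at most $k-1$ of them.
Hence at most $(k-1)|V| < |E|$ of the equations hold. \qedhere
\end{itemize}
\end{proof}

\section{Tightness of the Bound}\label{sec:tight}

We begin by comparing Theorem~\ref{thm:main} with the greedy upper bound.

\begin{proof}[Proof of Corollary~\ref{cor:degeneracy}]
Some subgraph $H$ of $G$ has minimum degree $D$, and thus average degree at least $D$.
A valid choice for $G$ restricts to one for $H$, so Theorem~\ref{thm:main} gives $\chv(G,\Fset) \geq \chv(H,\Fset) > D/2$.
For the upper bound, order the vertices so that each has at most $D$ earlier neighbors, and choose the vectors in this order.
Each vertex faces at most $D$ homogeneous linear constraints, which leave a nonzero vector in a subspace of dimension $D+1$.
\end{proof}

For Proposition~\ref{prop:tight} we need the following special case of a result on product states, itself a form of the multihomogeneous B\'ezout theorem.

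\begin{theorem}[{\cite[Theorem~1]{AGR24}}]\label{thm:AGR}
Suppose that the edges of a graph are oriented so that all out-degrees are at most $k-1$, and that each edge $e$ carries a bilinear form $B_e$ on $\C^k$.
Then there are nonzero vectors $a_v \in \C^k$ such that $B_e(a_u,a_v)=0$ for every edge $e=(u,v)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Put $k = d/2+1$. Theorem~\ref{thm:main} gives $\chv(K_{d,d},\C) \geq k$.
Conversely, orient $K_{d,d}$ along an Euler tour, so that all out-degrees equal $k-1$.
Given $k$-dimensional subspaces $W_v$, fix a basis of each.
Describe $x_v \in W_v$ by its coordinate vector $a_v$ if $v$ is on the left side, and by the complex conjugate $a_v$ of its coordinate vector if $v$ is on the right side.
For $u$ on the left and $v$ on the right, $\langle x_u,x_v \rangle$ is then bilinear in $a_u$ and $a_v$, so Theorem~\ref{thm:AGR} supplies a valid choice.
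\end{proof}

\end{document}
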